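\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\F{\mathbb F}
\def\aut{\mathrm{Aut}}
\def\irr{\mathrm{Irr}}
\def\fix{\mathrm{fix}}
\def\R{\mathcal R}
\def\bG{\mathbf G}
\def\bT{\mathbf T}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Word width two in anabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is anabelian if none of its composition factors is abelian. We prove that for any nontrivial words $w_1,w_2$, every element of an anabelian group with sufficiently large composition factors is a value of $w_1$ times a value of $w_2$. This settles a conjecture of Nikolov with the best possible constant. We also prove that a nontrivial word has bounded width in the class of all anabelian groups if and only if it is not a law of any nonabelian finite simple group. Along the way we show that in a large simple group every nontrivial element is a product of two word values which generate a simple subgroup.
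\end{abstract}

\section{Introduction}

For a word $w$ and a group $G$ we write $G_w$ for the set of values of $w$ in $G$, and $w(G)$ for the subgroup they generate. The word has width at most $m$ in $G$ if each element of $w(G)$ is a product of at most $m$ values and inverses of values; see \cite{Se}. Larsen, Shalev and Tiep \cite{LST}, building on \cite{LS2}, proved that $S=S_{w_1}S_{w_2}$ for any nontrivial words $w_1,w_2$ and all sufficiently large nonabelian finite simple groups $S$.

Nothing of the kind holds for arbitrary finite groups. However, Nikolov \cite{Ni} found that much survives in the class $\mathcal A$ of \emph{anabelian} groups, the finite groups all of whose composition factors are nonabelian. By \cite[Theorem 5]{Ni} the width of $w$ is at most some $f(w)$ in every $G\in\mathcal A$ whose composition factors are large in terms of $w$. He conjectured that $f(w)$ can be replaced by an absolute constant less than $10$, and remarked that $5$ suffices for iterated wreath products of semisimple groups. We know of no earlier bound independent of $w$ for the whole class. Our main result is that the right constant is $2$.

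\begin{thm}\label{main}
Let $w_1,w_2$ be nontrivial words. There is an integer $c=c(w_1,w_2)$ such that $G=G_{w_1}G_{w_2}$ for every anabelian group $G$ whose composition factors all have order greater than $c$.
\end{thm}

The number of factors cannot be reduced: a nontrivial anabelian group has even order, so not all of its elements are squares.

When small composition factors are allowed, it is shown in \cite{Ni} that the commutator word and the odd powers have bounded width in $\mathcal A$, while $x^{30}$ does not. We decide the question for every word.

\begin{thm}\label{laws}
A nontrivial word has bounded width in $\mathcal A$ if and only if it is not a law of any nonabelian finite simple group.
\end{thm}

The new part is the sufficiency. For instance $x^n$ has bounded width in $\mathcal A$ whenever $n$ has at most two prime divisors. Our results say nothing about the other conjecture in \cite{Ni}, that every element of an anabelian group is a single commutator.

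The induction in \cite{Ni} lifts a product of $f(w)$ word values through a semisimple normal subgroup (Proposition 6 there). We show that four values are enough for this.

\begin{prop}\label{four}
Let $w_1,\ldots,w_4$ be nontrivial words in $d$ variables. There is an integer $c$ with the following property. Let $N=S^{(k)}$ be a normal subgroup of a finite group $G$, where $S$ is nonabelian simple and $|S|>c$, and let $\mathbf a_1,\ldots,\mathbf a_4\in G^{(d)}$. Then every element of $w_1(\mathbf a_1)\cdots w_4(\mathbf a_4)N$ equals $w_1(\mathbf b_1)\cdots w_4(\mathbf b_4)$ for some $\mathbf b_j\equiv\mathbf a_j$ modulo $N$.
\end{prop}

To get down to two values we carry more information through the induction: the two values are required to generate an anabelian subgroup in which they are still word values. Such a subgroup is perfect. It therefore acts on a simple normal subgroup by inner automorphisms, and when it permutes several simple factors the Riemann--Hurwitz formula provides enough cycles to play the role of four word values. These two situations are handled by the next two propositions. In the second we identify $S$ with its group of inner automorphisms.

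\begin{prop}\label{gen}
Let $w_1,w_2$ be nontrivial words, let $S$ be a nonabelian finite simple group which is sufficiently large in terms of $w_1,w_2$, and let $1\ne g\in S$. Then there are a nonabelian simple subgroup $T\le S$ and elements $u\in T_{w_1}$, $v\in T_{w_2}$ with $g=uv$ and $T=\la u,v\ra$.
\end{prop}

\begin{prop}\label{good}
For every $L\ge1$ there is $c(L)$ such that for each nonabelian finite simple group $S$ with $|S|>c(L)$ there is a set $\R\subseteq\aut(S)$, closed under conjugation and inversion, with the following properties. In (a) and (b), $x,y\in\R$ are arbitrary and $s,t$ are independent uniformly random elements of $S$.

(a) $\sum_z\Pr(x^sy^t=z)^2\le\frac{11}{10}|S|^{-1}$.

(b) $\la x^s,y^t\ra\ge S$ with probability at least $\frac9{10}$.

(c) Let $W_1,\ldots,W_l$ be nonempty cyclically reduced words in $m$ letters. Suppose that each letter, counted together with its inverse, occurs at most $L$ times in all these words combined. Then for any $\alpha_1,\ldots,\alpha_m\in\aut(S)$ there are $\beta_i\in\alpha_iS$ with $W_j(\beta_1,\ldots,\beta_m)\in\R$ for all $j$.
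\end{prop}

Proposition \ref{good} strengthens \cite[Proposition 7]{Ni}, which produces nontrivial values on cosets; see \cite{LS3} for related bounds on fibres. Its proof borrows several devices from \cite{Ni}: subgroups centralized by outer automorphisms, ping-pong over polynomial rings, polynomials of small degree in each variable, and a pigeonhole shift of Frobenius exponents. The use of subgroups $PSL_2(\ell)$ and of sieve estimates in alternating groups comes from \cite{LS2}. The pairs of tori in the proof of Proposition \ref{gen} follow the method of \cite{MSW} and \cite{LST}. Lemma \ref{surface} below is a topological form of the elimination of variables in \cite{NS1} and \cite{Ni}.

\section{Proofs}

Theorem \ref{laws} follows quickly from the results of \cite{NS2}, and we prove it first. We then deduce Theorem \ref{main} and Proposition \ref{four} from Propositions \ref{gen} and \ref{good}, whose proofs take up the rest of the paper. Throughout, `simple' means finite nonabelian simple, and we use the classification of these groups. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

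\subsection{Preliminaries}

Let $N=\prod_{i\in I}S_i$ be a normal subgroup of a finite group $G$, where each $S_i$ is identified with a simple group $S$. Then $G$ acts on $I$, and $x\in G$ maps $S_i$ to $S_{ix}$ by an automorphism $x(i)\in\aut(S)$, the \emph{component} of $x$ at $i$. We have $(xy)(i)=x(i)\,y(ix)$. As $x$ runs over a coset of $N$, its components run independently over cosets of $S$, and they determine $x$.

Let $c(x)$ be the number of cycles of $x$ on $I$. If $i$ lies in a cycle of length $l$ we call $x^l(i)$ the \emph{cycle product} at $i$. Its class in $\aut(S)$ depends only on the cycle. Two elements of one coset of $N$ are conjugate under $N$ if and only if their cycle products, taken at one point of each cycle, are conjugate under $S$. Indeed, conjugation by $N$ lets us make all but one of the components along each cycle agree.

Let $\Gamma$ be a finitely generated free group and $\varphi:\Gamma\to G$ a homomorphism whose image is transitive on $I$. Let $\Gamma_1$ be the stabilizer of a point $1\in I$. Then $\rho_\varphi(\tau)=\varphi(\tau)(1)$ defines a homomorphism $\rho_\varphi:\Gamma_1\to\aut(S)$.

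\begin{lem}\label{shapiro}
(a) Every homomorphism $\Gamma_1\to\aut(S)$ congruent to $\rho_\varphi$ modulo $S$ equals $\rho_{\varphi'}$ for some $\varphi'$ congruent to $\varphi$ modulo $N$.

(b) If the image of $\rho_\varphi$ contains $S$, then $\varphi(\Gamma)\cap N$ is a direct power of $S$, possibly trivial.
\end{lem}

\textbf{Proof:} (a) Label each edge of the Schreier graph of $\Gamma$ on $I$ by the corresponding component. Then $\rho_\varphi$ multiplies the labels along closed paths. The edges outside a spanning tree correspond to a basis of $\Gamma_1$. Changing the label of such an edge changes the value of $\rho_\varphi$ on its basis element arbitrarily within a coset of $S$, and does not affect the other basis elements.

(b) The projection of $\varphi(\Gamma)\cap N$ to $S_1$ is normalized by $S$, so it is $1$ or $S_1$. By transitivity $\varphi(\Gamma)\cap N$ is trivial or subdirect in $N$. A subdirect product of copies of $S$ is a direct power of $S$. $\square$

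\subsection{Proof of Theorem \ref{laws}}

\begin{lem}\label{three}
For every element $g$ of an anabelian group $G$ there are $x,y\in G$ such that $\la g,x,y\ra$ is anabelian.
\end{lem}

\textbf{Proof:} We use induction on $|G|$. Let $N=S^{(k)}$ be a minimal normal subgroup. Applying the induction hypothesis to $G/N$ and then to the preimage of the resulting subgroup, we may assume that $G=\la g,x,y\ra N$. In the Schreier graph of $g,x,y$ on the $k$ factors of $N$, at least $k+1\ge2$ edges belonging to $x$ or $y$ lie outside a spanning tree. By \cite{DL}, any two cosets of $S$ in $\aut(S)$ have representatives which generate a group containing $S$. So, as in the proof of Lemma \ref{shapiro}(a), we can change $x,y$ modulo $N$ so that Lemma \ref{shapiro}(b) applies. Then $\la g,x,y\ra$ is an extension of a power of $S$ by $G/N$. $\square$
\medskip

Suppose that $w$ is not a law of any simple group. By \cite{LST} there is $m=m(w)$ such that every element of a simple group is a product of $m$ values of $w$. The same then holds in direct products of simple groups. By Lemma \ref{three} it suffices to write each element of a $3$-generated anabelian group $H$ as a bounded product of values and their inverses.

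Let $H_0$ be the intersection of the normal subgroups of $H$ with almost simple quotient. As $H$ is perfect and outer automorphism groups of simple groups are soluble, $H/H_0$ is a direct product of simple groups. Hence $H=H_0\la y_1,\ldots,y_{3m}\ra$ with $y_i\in H_w$. Theorem 1.1 of \cite{NS2} says that if $H=H_0\la y_1,\ldots,y_r\ra=H'\la y_1,\ldots,y_r\ra$, then $H$ is generated by a number of conjugates of the $y_i$ which is bounded in terms of $r$ and the number of generators of $H$. So $H$ is generated by a set $Y\subseteq H_w$ of bounded size. Theorem 1.2 of \cite{NS2} says that every element of $H'$ is then a product of commutators $[h,y^{\pm1}]$ with $h\in H$, $y\in Y$, whose number is bounded in terms of $|Y|$. Each of these commutators is the product of two elements of $H_w\cup H_w^{-1}$, and $H'=H$.

The converse is the construction of \cite[Theorem 4]{Ni}; compare \cite{Se2}. Let $w\neq1$ be a word in $d$ variables which is a law of the simple group $S$. Given $n$, choose a simple group $B$ with $w(B)=B$ and a direct power $K$ of $B$ which needs more than $nd$ generators. Let $I$ be the disjoint union of the coset spaces of the proper subgroups of $K$, and let $G=S\wr_IK$. The normal closure of $K$ is $G$, so $w(G)=G$. Any $nd$ elements of $G$ fix a common point $i\in I$, and on the stabilizer of $i$ the $i$-th coordinate is a homomorphism to $S$. Hence an element of the base group with no trivial coordinate is not a product of $n$ values and inverses of values. $\square$

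\subsection{Proofs of Theorem \ref{main} and Proposition \ref{four}}

Let $L$ bound the lengths of the words concerned. In the next two lemmas $N=\prod_{i\in I}S_i$ is normal in $G$, $|S|>c(L)$, and $\R$ is given by Proposition \ref{good}.

\begin{lem}\label{cycles}
Let $w\ne1$ have length at most $L$ and let $\mathbf a\in G^{(d)}$. There is $\mathbf b\equiv\mathbf a$ modulo $N$ such that all cycle products of $w(\mathbf b)$ lie in $\R$.
\end{lem}

\textbf{Proof:} Conjugating $w$ replaces each value by a conjugate, so we may assume that $w$ is cyclically reduced. Consider the Schreier graph of $\mathbf a$ on $I$. For each cycle of $w(\mathbf a)$, of length $l$ say, take the closed path obtained by reading $w^l$ from one of its points. This path is a nonempty cyclically reduced word in the edges, and the cycle product of $w(\mathbf b)$ is its value at the components of $\mathbf b$. For a given position in $w$, an edge is used at most once by all these paths together. So it is used at most $L$ times in all, and Proposition \ref{good}(c) applies. $\square$

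\begin{lem}\label{surface}
Let $x_1,\ldots,x_n\in G$ generate a group transitive on $I$, with $x_1\cdots x_n\in N$. Put $k=|I|$ and define $\gamma$ by $\sum_j(k-c(x_j))=2k-2+2\gamma$. Suppose that at least four of the cycles of $x_1,\ldots,x_n$ have their cycle product in $\R$, or that at least two do and $\gamma\ge1$. Then there are $y_j\in x_j^N$ such that $y_1\cdots y_n=1$ and $\la y_1,\ldots,y_n\ra\cap N$ is a direct power of $S$, possibly trivial.
\end{lem}

\textbf{Proof:} The free group $\Gamma=\la\xi_1,\ldots,\xi_n\mid\xi_1\cdots\xi_n=1\ra$ is the fundamental group of a sphere with $n$ holes. Choose $\varphi:\Gamma\to G$ with $\varphi(\xi_j)\in x_jN$. By the Riemann--Hurwitz formula $\Gamma_1$ is the fundamental group of a surface of genus $\gamma$, with one hole for each cycle of each $x_j$. So it has generators $\zeta_\nu,\alpha_i,\beta_i$ and the single defining relation
\begin{equation}\label{rel}
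\zeta_1\cdots\zeta_m[\alpha_1,\beta_1]\cdots[\alpha_\gamma,\beta_\gamma]=1.
\end{equation}
The $\zeta_\nu$ correspond to the cycles, listed in any order we please. The generator for a cycle of $x_j$ of length $l$ has the form $\zeta_\nu=\tau\xi_j^l\tau^{-1}$, where the point $1\tau$ lies in that cycle.

Let $z_\nu=t\,x_j^l(1\tau)\,t^{-1}$, where $t=\varphi(\tau)(1)$. Then $z_\nu\equiv\rho_\varphi(\zeta_\nu)$ modulo $S$. If $\varphi'\equiv\varphi$ modulo $N$ and $\rho_{\varphi'}(\zeta_\nu)\in z_\nu^S$ for all $\nu$, then $\varphi'(\xi_j)\in x_j^N$ for all $j$, by the conjugacy criterion above. By Lemma \ref{shapiro} it is therefore enough to solve (\ref{rel}) in $\aut(S)$ so that $\zeta_\nu\in z_\nu^S$, the $\alpha_i,\beta_i$ lie in the cosets of $S$ prescribed by $\rho_\varphi$, and the solution generates a group containing $S$.

In the first case we arrange that $z_1,\ldots,z_4\in\R$. In the second we arrange that $z_{m-1},z_m\in\R$. We then choose $a\in\R$ in the coset prescribed for $\alpha_1$, by Proposition \ref{good}(c), and any $b$ in the coset for $\beta_1$, and note that
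\[ [a^s,s^{-1}bt]=(a^{-1})^s(a^b)^t \qquad (s,t\in S). \]
In both cases we fix the remaining unknowns arbitrarily and are left with an equation
\[ r_1^{s_1}r_2^{s_2}r_3^{s_3}r_4^{s_4}=h, \qquad r_i\in\R,\quad h\in r_1r_2r_3r_4S, \]
to be solved with $s_i\in S$ and $\la r_1^{s_1},r_2^{s_2}\ra\ge S$.

By Proposition \ref{good}(a) and the Cauchy--Schwarz inequality, the set $h(r_3^Sr_4^S)^{-1}$ fills at least $10/11$ of the coset $r_1r_2S$. For the same reason the distribution of $r_1^{s_1}r_2^{s_2}$, for random $s_1,s_2$, is within $\frac12\sqrt{1/10}<\frac16$ of the uniform distribution on this coset in total variation. As $\frac1{11}+\frac16+\frac1{10}<1$, Proposition \ref{good}(b) shows that a suitable solution exists. $\square$
\medskip

\textbf{Proof of Proposition \ref{four}:} Let $g$ be in the given coset. By Lemma \ref{cycles} we may assume that all cycle products of $x_j=w_j(\mathbf a_j)$ lie in $\R$, for $j\le4$. Put $x_5=g^{-1}$. Apply Lemma \ref{surface} to each orbit of $\la x_1,\ldots,x_5\ra$ on $I$ in turn, working modulo the factors outside that orbit. This gives $N$-conjugates of $x_1,\ldots,x_5$ with product $1$. After a simultaneous conjugation the last of them is $g^{-1}$. Finally $x_j^n=w_j(\mathbf a_j^n)$ and $\mathbf a_j^n\equiv\mathbf a_j$ for $n\in N$. $\square$
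\medskip

\textbf{Proof of Theorem \ref{main}:} Let $c$ be large enough for Propositions \ref{gen} and \ref{good}. Call $g\in G$ \emph{well factorized} in $G$ if there are an anabelian subgroup $K\le G$ and elements $u\in K_{w_1}$, $v\in K_{w_2}$ with $g=uv$ and $K=\la u,v\ra$. The theorem is the case $N=G$ of the following claim.
\medskip

\emph{Let $N$ be a normal subgroup of a finite group $G$, and suppose that $N$ is anabelian with composition factors of order greater than $c$. If $gN$ is well factorized in $G/N$, then $g$ is well factorized in $G$.}
\medskip

We use induction on $|N|$, the case $N=1$ being trivial. Passing to a subgroup of $G$, we may assume that $G/N=\la\bar u,\bar v\ra$ is anabelian, where $\bar u,\bar v$ are values of $w_1,w_2$ in $G/N$ with product $gN$. If $1<M<N$ is normal in $G$, we apply the induction hypothesis to $N/M$ and then to $M$. So we may assume that $N=S^{(k)}$ is a minimal normal subgroup.

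Suppose that $k=1$. As $G/N$ is perfect and $\mathrm{Out}(S)$ is soluble, $G=S\times C$ with $C\cong G/N$. Write $g=(g_1,g_2)$ and regard $\bar u,\bar v$ as elements of $C$. If $g_1=1$ we take $K=C$. Otherwise let $T,u_1,v_1$ be given by Proposition \ref{gen} for $g_1$. Put $u=(u_1,\bar u)$, $v=(v_1,\bar v)$ and $K=\la u,v\ra$. Then $K$ is subdirect in $T\times C$, so either $K=T\times C$ or $K$ projects isomorphically onto $C$. In both cases $K$ is anabelian, $u\in K_{w_1}$ and $v\in K_{w_2}$.

Suppose that $k\ge2$. By Lemma \ref{cycles} we can lift $\bar u,\bar v$ to $u\in G_{w_1}$, $v\in G_{w_2}$ all of whose cycle products lie in $\R$. We check the hypothesis of Lemma \ref{surface} for $u,v,g^{-1}$. This is clear if $\gamma\ge1$. If $\gamma=0$ then
\[ c(u)+c(v)=2+(k-c(g)). \]
The group induced by $G$ on $I$ is nontrivial, perfect, and generated by $u$ and $g$. So $g$ acts as a nontrivial even permutation, $k-c(g)\ge2$, and $c(u)+c(v)\ge4$.

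Thus, after replacing $u$ and $v$ by $N$-conjugates, we have $g=uv$ and $M=\la u,v\ra\cap N$ is a power of $S$. Put $H=\la u,v\ra$, so that $HN=G$. If $M=N$ then $H=G$, and we take $K=G$. Otherwise $|M|<|N|$. Since $H/M\cong G/N$, the element $gM$ is well factorized in $H/M$, and by induction $g$ is well factorized in $H$. $\square$

\subsection{Proof of Proposition \ref{good}}

\subsubsection{Preliminaries}

For $x\in\aut(S)$ and $\theta\in\irr(S)$ put $\theta[x]=|\tilde\theta(x)|$ if $\theta$ has an extension $\tilde\theta$ to $\la S,x\ra$, and $\theta[x]=0$ if $\theta$ is not $x$-invariant. Define
\[ \eta(x)=\sum_{\theta\ne1}\frac{\theta[x]^4}{\theta(1)^2}. \]

\begin{lem}\label{fourier}
Let $x,y\in\aut(S)$, $X=\la S,x,y\ra$, and let $s,t\in S$ be random.

(a) $\sum_\theta\theta[x]^2=|C_S(x)|$.

(b) $|S|\sum_z\Pr(x^sy^t=z)^2\le1+\sqrt{\eta(x)\eta(y)}$.

(c) The probability that $\la x^s,y^t\ra$ does not contain $S$ is at most
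\begin{equation}\label{sum}
\sum_M\frac{\fix(x)\,\fix(y)}{|X:M|}.
\end{equation}
Here $M$ runs over the conjugacy classes of maximal subgroups of $X$ not containing $S$, and $\fix$ counts fixed points on the cosets of $M$. Moreover $\fix(x)\le|C_S(x)|$.
\end{lem}

\textbf{Proof:} Let $\pi$ be a unitary representation affording $\theta$. By Schur's lemma the mean of $\pi([x,s])$ is zero unless $\theta$ is $x$-invariant, in which case it is $\tilde\pi(x)^{-1}\tilde\theta(x)/\theta(1)$ for an extension $\tilde\pi$. So it is always $\theta[x]/\theta(1)$ times a unitary matrix. The element $[x,s]$ is uniform on a set of size $|S:C_S(x)|$, so Plancherel's formula gives (a). Since $x^sy^t=xy[x,s]^y[y,t]$, it also shows that the left side of (b) equals $\sum_\theta\theta[x]^2\theta[y]^2/\theta(1)^2$. Now use Cauchy--Schwarz.

In (c), $S$ is transitive on the cosets of $M$, so the term for $M$ is the expected number of common fixed points of $x^s$ and $y^t$. Finally $\fix(x)=|X:M|\,|x^S\cap M|/|x^S|$, and $|x^S\cap M|\le|S\cap M|$. $\square$

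\begin{lem}\label{poly}
Let $W_j$ be as in Proposition \ref{good}(c). Let $P_j$ be polynomials over $\bar\F_p$ of degree at most $D$ in the entries of a $k\times k$ matrix, none of them vanishing identically on $SL_k(\bar\F_p)$. If $Q>LD$ is a power of $p$, there are $a_1,\ldots,a_m\in SL_k(Q)$ with $P_j(W_j(a_1,\ldots,a_m))\ne0$ for all $j$.
\end{lem}

\textbf{Proof:} Write each $a_i$ as a product of elementary matrices with independent indeterminate entries, long enough to parametrize $SL_k$. The entries of $a_i^{\pm1}$ have degree at most $1$ in each indeterminate. Nontrivial word maps on $SL_k$ are dominant \cite{Bo}, so $\prod_jP_j(W_j)$ is a nonzero polynomial. Its degree in each indeterminate is at most $LD<Q$, so it does not vanish at all points over $\F_Q$. $\square$
\medskip

If $S$ is of Lie type we write $S=(\bG^F)'$. Here $\bG$ is a simple adjoint algebraic group of rank $r$ in characteristic $p$, and $F$ is a Steinberg endomorphism of \emph{level} $q$, meaning that its eigenvalues on the character group of a maximal torus have absolute value $q$. We use the following results.
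\begin{enumerate}
\item[(L1)] The nontrivial characters of $S$ have degree at least a constant times $q^r$ \cite{LaS}.
\item[(L2)] If $1\ne s\in S$ and $1\neq\theta\in\irr(S)$, then $|\theta(s)|/\theta(1)=O(q^{-1/2})$ \cite{Gl}. Hence $s$ fixes a proportion $O(q^{-1/2})$ of the points in any nontrivial transitive action of $S$.
\item[(L3)] An almost simple group with socle $S$ has $O(r^6+r\log q)$ classes of maximal subgroups not containing $S$. For socle $A_n$ the number is $n^{1+o(1)}$ \cite[\S6]{GLT}.
\item[(L4)] Let $y$ be a regular semisimple element of a finite reductive group, lying in the maximal torus $\bT$. Then $\chi(y)=\sum_\vartheta\la\chi,R_\bT(\vartheta)\ra\,\vartheta(y)$ for every character $\chi$, where $\vartheta$ runs over $\irr(\bT^F)$ \cite[\S7.5]{Ca}.
\end{enumerate}

Every $x\in\aut(S)$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ \cite[\S2.5]{GLS}. Let $e=e(x)$ be the least positive integer such that $x^e$ is induced by an algebraic automorphism of $\bG$. It depends only on $xS$. If $e>1$, some power of $x$ is induced by a Steinberg endomorphism $\sigma$ of level $q^{1/e}$. If $e=1$ we put $\sigma=F$. In both cases $\sigma$ fixes the elements of $C_S(x)$, and also those powers of $x$ which lie in $\bG^F$. A connected $\sigma$-stable subgroup $\mathbf C$ satisfies $|\mathbf C^\sigma|\le(q^{1/e}+1)^{\dim\mathbf C}$. As $q^{1/e}\ge\sqrt2$, this gives
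\begin{equation}\label{cent}
|C_S(x)|\le q^{3\dim\bG/e}.
\end{equation}

\subsubsection{Proof of Proposition \ref{good}}

It is enough to treat three cases: alternating groups, classical groups with $r\to\infty$ (uniformly in $q$), and groups of fixed rank with $q\to\infty$. In each we define $\R$ and prove (c). We also show that $\eta(x)\to0$ and that the probability in (b) tends to $1$, uniformly on $\R$. By Lemma \ref{fourier}(b) this suffices.
\medskip

\textbf{Case 1: $S=A_n$.} Let $\R$ consist of the permutations in $S_n$ which commute with a transposition and have at most $n^{1/50}$ cycles.

(a) Let $x\in\R$ and let $\chi\in\irr(S_n)$ lie over $\theta$. The $S_n$-class of $x$ is a single $A_n$-class, so $\theta[x]\le|\chi(x)|$. By \cite[Theorem 1.4]{LS1}, a permutation with at most $n^\alpha$ cycles satisfies $|\chi(x)|\le\chi(1)^{\alpha+o(1)}$. Hence $\eta(x)=O(\sum_{\theta\ne1}\theta(1)^{-1})$, which tends to $0$ by \cite[\S2]{LiS}.

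(b) We have $|C_S(x)|\le n^{n^{1/50}}$, so by (L3) the subgroups of index at least $2^{\sqrt n}$ contribute $o(1)$ to (\ref{sum}). The remaining $M$ are stabilizers of $j$-sets with $j\le\sqrt n$ (see \cite[\S5.2]{DM}). For these $\fix(x)\le n^{j/50}$ and $|X:M|\ge n^{j/2}$, so they also contribute $o(1)$.

(c) We may assume that the $\alpha_i$ lie in $\la(1\,2)\ra$. By Vinogradov's theorem, $n-5$ or $n-6$ is a sum of three primes. For each of these primes $\ell$ with $\ell\ge n^{1/100}$, let $PSL_2(\ell)$ act on its own projective line inside $\{3,\ldots,n\}$, these lines being disjoint.

The elements of order at most $2\ell^{0.99}$ in the cyclic groups of orders $\ell\pm1$ number $o(\ell)$, by the divisor bound. So the matrices in $SL_2(\ell)$ with such an eigenvalue have $o(\ell)$ different traces. Lemma \ref{poly} gives a tuple in $SL_2(\ell)$ at which every $W_j$ avoids these traces. Each such value has at most two fixed points on the projective line, and its other cycles are longer than $\ell^{0.99}$. Let $a_i\in A_n$ be the product of the $i$-th entries of these tuples, and put $\beta_i=\alpha_ia_i$. Then each $W_j(\beta)$ commutes with $(1\,2)$ and has $O(n^{1/100})$ cycles.
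\medskip

\textbf{Case 2: $S$ is classical and $r\to\infty$.} Let $V$ be the natural module and $n=\dim V$; for odd-dimensional orthogonal groups we take $q$ odd. Call an element of $\bG$ \emph{almost regular} if it is represented by a matrix with at least $n-8$ distinct eigenvalues. Note that $x^{2e(x)}\in\bG^F$ for all $x\in\aut(S)$. Let $\R$ consist of those $x$ for which $e(x)>n^3$ or $x^{2e(x)}$ is almost regular.

We claim that for $x\in\R$,
\begin{equation}\label{c2}
|C_S(x)|\le q^{1.6r+o(r)},
\end{equation}
and that $1.6$ can be replaced by $0.8$ if $e(x)>1$, or if $\bG$ has type $A$ and $x\notin\bG^F$.

For $e>n^3$ this follows from (\ref{cent}). Otherwise only $O(1)$ roots vanish on the semisimple part of $x^{2e}$. Its centralizer in $\bG$ thus has dimension $r+O(1)$, and it has at most $r+1$ components. Hence $|C_S(x)|\le(r+1)(q^{1/e}+1)^{r+O(1)}$, and we use the inequality $t+1\le t^{1.6}$ for $t\ge2$.

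There remains the case where $e=1$ and $x$ is an outer algebraic automorphism of $PGL_n$. Its fixed group is then the image of the isometry group of a nondegenerate bilinear form $B$. The map $z$ defined by $B(a,b)=B(b,az)$ represents $x^{\pm2}$, so it is almost regular. Isometries commute with $z$, and $B$ pairs the generalized eigenspaces of $z$ for $\lambda$ and $\lambda^{-1}$. So the isometry group is the product of a torus of dimension at most $n/2$ and the isometry group of a form of bounded dimension. Hence $|C_S(x)|=O((q+1)^{n/2+O(1)})$, and the claim is proved.

(a) By \cite{TZ} a nontrivial $\theta\in\irr(S)$ has degree at least $q^{2r-O(1)}$, unless it is one of the $O(q)$ Weil characters of a linear, unitary or odd characteristic symplectic group. By Lemma \ref{fourier}(a) we have $\sum\theta[x]^4\le|C_S(x)|^2$. So by (\ref{c2}) the characters other than Weil characters contribute at most $q^{3.2r-4r+o(r)}$ to $\eta(x)$. The Weil characters contribute at most $q^{1.6r-2r+o(r)}$, unless $x\in\bG^F$.

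If $x\in\bG^F$ its eigenspaces have dimension at most $9$. The Weil characters of $SL_n$ and $SU_n$ extend to $GL_n$ and $GU_n$, and those of the symplectic group are not invariant under the outer diagonal automorphism. The standard formulae for Weil characters \cite{TZ} bound their values by $q^{O(1)}$ on matrices with eigenspaces of bounded dimension. So they contribute $q^{O(1)-2r}$.

(b) By (L3) the sum (\ref{sum}) has $q^{o(r)}$ terms. By (\ref{c2}), those with $|X:M|\ge q^{4r}$ are at most $q^{-0.8r+o(r)}$. For the others, Aschbacher's theorem and the order bounds in \cite[Chapters 4 and 5]{KL} show that $X$ is acting on subspaces of bounded dimension or codimension, on pairs of such subspaces, or (for $S$ symplectic and $p=2$) on quadratic forms. An almost regular element fixes at most $n^{O(1)}q^{O(1)}$ such objects. So $\fix(x)\le q^{o(r)}$, by this remark if $e\le n^3$ and by (\ref{cent}) otherwise. By (L1) these terms are at most $q^{-r+o(r)}$.

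(c) Write $V=V_+\oplus V_0\oplus V_-$ with $\dim V_\pm=3h$ and $3\le\dim V_0\le8$. If there is a form, we take $V_+$ and $V_-$ totally singular, with dual bases, and $V_0=(V_+\oplus V_-)^\perp$. Let
\[ A=\{a\oplus1\oplus a^{-T}\mid a\in SL_{3h}(p)\}\le S. \]
The following automorphisms centralize $A$:
\begin{itemize}
\item the isometries of $V_0$ (all of $GL(V_0)$ in the linear case);
\item the similarities which are scalar on $V_+$ and on $V_-$;
\item the $p$-th power map on the coordinates of $V_\pm$, extended suitably to $V_0$;
\item in the linear case, the inverse transpose map followed by the interchange of $V_+$ and $V_-$.
\end{itemize}
They generate $\aut(S)$ modulo $S$. So we may assume that the $\alpha_i$ centralize $A$. We take $\beta_i=\alpha_ia_i$ with $a_i\in SL_3(Q)\le A$, where $Q=p^h$. Then $W_j(\beta)=W_j(\alpha)W_j(a)$.

Fix $j$ and let $e=e(W_j(\alpha))$. Nothing is required if $e>n^3$. Otherwise a matrix representing $W_j(\alpha)^{2e}$ commutes with the perfect group $A$, so by Schur's lemma it acts on $V_\pm$ as a scalar $\lambda_\pm$. Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of $W_j(a)\in SL_3(Q)$. The eigenvalues of $W_j(\beta)^{2e}$ on $V_\pm$ are $\lambda_\pm\mu_i^{\pm2ep^t}$ for $0\le t<h$. The $Q$-th power map permutes the $\mu_i$, so these $6h$ numbers are distinct provided that
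\[ (\mu_i\mu_{i'}^{-p^s})^{2e}\ne1\quad\text{for }(i',s)\ne(i,0),\qquad (\mu_i\mu_{i'}^{p^s})^{2e}\ne(\lambda_-/\lambda_+)^{p^{-t}} \]
for all $i,i'$, all $0\le s\le h/2$ and all $0\le t<h$.

The left sides are nontrivial characters of the diagonal torus of $SL_3$. Multiply the $O(h^2)$ differences of the two sides, and remove negative powers using $\mu_1\mu_2\mu_3=1$. The result is symmetric in the $\mu_i$. It therefore defines a polynomial $P_j$, nonzero on $SL_3$, of degree $O(h^2n^3p^{h/2})=o(Q)$. Lemma \ref{poly} now gives the required $a_i$.
\medskip

\textbf{Case 3: $r$ is fixed and $q\to\infty$.} Implied constants may now depend on $r$ and $L$. Let $\mathcal W$ be the Weyl group, $d=|\bG^F:S|$, $e_0=30\dim\bG$, $E_0=6d\cdot e_0!$ and $E=E_0|\mathcal W|$. If $e(x)\le e_0$ then $x^{E_0}\in S$. Let $\R$ consist of the $x$ with $e(x)>e_0$, together with the $x$ for which $e(x)\le e_0$ and $x^E$ is regular semisimple.

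(a) If $e(x)>e_0$ then $|C_S(x)|\le q^{1/10}$ by (\ref{cent}). Otherwise let $\bT=C_\bG(x^E)^\circ$, a maximal torus. Then $C_S(x)$ normalizes $\bT$, so $|C_S(x)|\le|\mathcal W|\,|C_{\bT^F}(x)|=O(q^r)$. If $e>1$ this improves to $O(|\bT^\sigma|)=O(q^{r/2})$. If $e=1$ and $x\notin\bG^F$, then $x$ acts on $\bT$ by a nontrivial automorphism of the root system, and the bound improves to $O(q^{r-1})$. In all these cases (L1) gives $\eta(x)=O(|C_S(x)|^2q^{-2r})\to0$.

We are left with regular semisimple $x\in\bG^F$. As $\bG^F=S\bT^F$, the class of $x$ in $\bG^F$ is $x^S$. By Clifford theory $\theta[x]\le|\chi(x)|$ for a suitable $\chi\in\irr(\bG^F)$. In (L4) at most $|\mathcal W|$ terms are nonzero, each of size at most $|\mathcal W|^{1/2}$. So $\theta[x]=O(1)$ and $\eta(x)=O(|C_S(x)|q^{-2r})\to0$.

(b) Suppose that $e(x)>e_0$, so that $\fix(x)\le q^{1/10}$. Then $\fix(y)/|X:M|=O(q^{-1/2})$. This follows from (\ref{cent}) and (L1) if $e(y)>e_0$, and from (L2) applied to $y^E$ otherwise. By (L3) the sum (\ref{sum}) tends to $0$.

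So let $e(x),e(y)\le e_0$, and put $x_1=x^{E_0}$, $y_1=y^{E_0}$. These are regular semisimple elements of $S$, and we show that $x_1^s,y_1^t$ generate $S$ with probability tending to $1$. Say that a maximal subgroup of $S$ has \emph{maximal rank} if it is $\mathbf K\cap S$ for a closed subgroup $\mathbf K<\bG$ containing a maximal torus. The proportion of elements of $S$ lying in some maximal subgroup not of maximal rank tends to $0$. This is due to Fulman and Guralnick; see \cite[\S3.1]{GMc}, and Dickson's list of subgroups for $r=1$. By (a) and Lemma \ref{fourier}(b), the distribution of $x_1^sy_1^t$ tends to the uniform one in total variation. So we need only consider subgroups of maximal rank.

If $x_1^s\in\mathbf K$, then $(x^E)^s\in\mathbf K^\circ$, because $|\mathbf K:\mathbf K^\circ|$ divides $|\mathcal W|$. So $\mathbf K$ contains the unique maximal torus through $(x^E)^s$. Only $O(1)$ closed subgroups contain a given maximal torus, since each is generated by that torus, some root subgroups and some elements of its normalizer. By (L2), each of the resulting maximal subgroups of $S$ contains $y_1^t$ with probability $O(q^{-1/2})$.

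(c) Discard the words with $e(W_j(\alpha))>e_0$. Fix an $F$-stable Borel subgroup $\mathbf B$ and an $F$-stable maximal torus $\bT\le\mathbf B$. Let $\mathbf B^-$ be the opposite Borel subgroup, and let $n_0\in S$ represent the longest element of $\mathcal W$. We may assume that the $\alpha_i$ are induced by endomorphisms preserving $\mathbf B$ and $\bT$.

Let $Q=p^f$ be $q^2$ for the Suzuki and Ree groups and $q$ otherwise. Let $\mathcal H$ be the set of homomorphisms $h:\F_Q^*\to\bT^F$ such that for every simple root $\delta$,
\[ \delta(h(t))=t^{p^{m(\delta)}}\quad\text{for some } m(\delta)\in\mathbb Z/f\mathbb Z. \]
This set is not empty. We can take $m=0$, except for the Suzuki and Ree groups, where we take $m=0$ on the simple roots of one length and a suitable constant on the others. It is preserved by the $\alpha_i$ and by $h\mapsto(h^{-1})^{n_0}$. Fix $h\in\mathcal H$ and put
\[ \beta_i=\alpha_i\,k_i\,h(t_i)^d\,k_i',\qquad k_i,k_i'\in S,\quad t_i\in\F_Q^*. \]
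Collect the $\alpha_i$ on one side and rewrite the inverses using $n_0$. We find that $W_j(\beta)^E$ is conjugate to a product
\begin{equation}\label{ping}
\prod_\nu h_\nu(t_{i(\nu)})^d\,c_\nu,\qquad h_\nu\in\mathcal H,\quad c_\nu\in S,
\end{equation}
with one factor for each letter of $W_j^E$.

Each $c_\nu$ is a product of constants and of automorphic images of two of the unknowns $k_i,k_i'$ or their inverses. These two unknowns are different, because $W_j$ is cyclically reduced. The big cell $\mathbf B^-\mathbf B$ contains a proportion $1-O(1/q)$ of $S$, and each unknown occurs in at most $LE$ of the $c_\nu$. So we can choose the unknowns one at a time in such a way that all $c_\nu$ lie in $\mathbf B^-\mathbf B$.

At most $M=rLE$ residues $m(\delta)$ occur with a given $t_i$, so they leave a gap of length at least $f/M$ in $\mathbb Z/f\mathbb Z$. After replacing $t_i$ by a suitable $t_i^{p^s}$, they all have representatives in $[0,f-f/M]$. Then each $h_\nu^d$ is the restriction of a cocharacter $\lambda_\nu$ of $\bT$ with $0<\la\delta,\lambda_\nu\ra\le dQ^{1-1/M}$ for all simple roots $\delta$.

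For $g\in\bG$, let $\Delta(g)$ be the product of $\delta(g_s)-1$ over all roots $\delta$, where $g_s$ is a conjugate in $\bT$ of the semisimple part of $g$. Up to sign this is a coefficient of the characteristic polynomial of $\mathrm{Ad}(g)-1$. It is nonzero exactly when $g$ is regular semisimple. Evaluate $\Delta$ on (\ref{ping}), with $\lambda_\nu$ in place of $h_\nu^d$, and multiply over all $j$. We obtain a Laurent polynomial in which the exponents of each $t_i$ are $O(Q^{1-1/M})$. If it is not the zero polynomial, then it is nonzero at some point of $(\F_Q^*)^m$, and (c) follows.

To see that each factor is nonzero, set all $t_i$ equal to one indeterminate $t$, and let $g=\prod_\nu\lambda_\nu(t)c_\nu$. Use an absolute value with $|t|>1$ on the algebraic closure of $\F_p(t)$. Let $\mu$ be the sum of the positive roots. On the irreducible module of highest weight $\mu$, let $\Pi$ be the projection onto the highest weight line along the other weight spaces. Then $t^{-\la\mu,\lambda_\nu\ra}\lambda_\nu(t)$ is a polynomial in $t^{-1}$ with constant term $\Pi$, and $\Pi c_\nu\Pi\ne0$. So a scalar multiple of $g$ is congruent modulo $t^{-1}$ to $\prod_\nu\Pi c_\nu$, which has rank one and nonzero trace. Hence $g$ has just one eigenvalue of largest absolute value, counting multiplicity.

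Choose $g_s$ so that $|\delta(g_s)|\ge1$ for all simple roots $\delta$. That eigenvalue is then $\mu(g_s)$. Since $\mu-2\delta$ is also a weight, $|\delta(g_s)|>1$ for every simple root $\delta$. So no root takes the value $1$ on $g_s$, and $\Delta(g)\ne0$. $\square$

\subsection{Proof of Proposition \ref{gen}}

We need the following consequence of the Chebotarev density theorem for word maps \cite[\S5.3]{LST}.

\begin{thm}\label{cheb}
Given $w\ne1$ and $k\ge2$ there is $\delta>0$ such that for all large $Q$, at least a proportion $\delta$ of the elements of each maximal torus of $SL_k(Q)$ or $SU_k(Q)$ are values of $w$ in that group.
\end{thm}

We consider the same three cases as before. For groups of Lie type we shall obtain $T=S$.
\medskip

\textbf{Case 1: $S=A_n$.} Call an odd integer $l$ \emph{admissible} if the $l$-cycles are values of both $w_1$ and $w_2$ in $A_l$. Let $\kappa(l)$ be the sum of the reciprocals of the primes dividing $l$. If $q\equiv2\pmod 3$ is prime and $l=q^2+q+1$, then $SL_3(q)\le A_l$ has a cyclic maximal torus which acts regularly on the $l$ points. At most a proportion $\kappa(l)$ of its elements fail to generate it. So by Theorem \ref{cheb}, $l$ is admissible if $q$ is large and $\kappa(l)<\delta$, for a fixed small $\delta>0$.

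\begin{lem}\label{sieve}
For every $P$ and all sufficiently large $s$ there are coprime admissible integers $l_1,l_2\in[0.8s,0.9s]$ with no prime factor less than or equal to $P$.
\end{lem}

\textbf{Proof:} We may enlarge $P$ and decrease $\delta$. Put $Y=\sqrt{0.8s}$. Choose $q$ at random among the primes in $[Y,1.05Y]$ which are congruent to $-1$ modulo every prime up to $P$. Then $l=q^2+q+1$ lies in the required interval and has no prime factor up to $P$.

A prime $\ell$ divides $l$ only if $q$ lies in one of at most two classes modulo $\ell$. For $P<\ell\le\sqrt Y$ this has probability $O(1/\ell)$ with an absolute constant, by the prime number theorem for progressions and the Brun--Titchmarsh inequality. For larger $\ell$ it has probability $o(1)$, and $l$ has at most four such prime factors. So the mean of $\kappa(l)$ is $O(1/P)+o(1)$, and $\kappa(l)<\delta$ with probability more than $1/2$. Fix one such value $l_1$. The probability that $l$ is not coprime to $l_1$ is $O(\delta)+o(1)<1/2$, so we can find $l_2$ as well. $\square$
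\medskip

Suppose that $g$ moves $s$ points and has $t\le s/2$ nontrivial cycles. Since $g$ is even, so is $s+t$. By \cite[Theorem 7]{HKL}, $g$ is the product of an $l_1$-cycle and an $l_2$-cycle on any set which contains its support and has at least $\max(l_1,l_2)$ points, provided that $l_1,l_2\ge2$, that $l_1+l_2-s-t$ is even and nonnegative, and that $|l_1-l_2|\le s-t$.

Suppose first that $s$ exceeds a large constant $s_0$. Take $l_1,l_2$ from Lemma \ref{sieve}, and write $g=uv$ with an $l_1$-cycle $u$ and an $l_2$-cycle $v$ on the support of $g$. The supports of $u$ and $v$ overlap and cover all $s$ points, so $\la u,v\ra$ is transitive. In a nontrivial block system neither support fits inside a block, so each is a union of blocks. As $l_1,l_2$ are coprime, $\la u,v\ra$ is therefore primitive. A primitive group containing a cycle with at least three fixed points contains the alternating group \cite{Jo}. So $\la u,v\ra=A_s$.

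Now suppose that $s\le s_0$. By Lemma \ref{sieve} we can fix an admissible $l$, large in terms of $s_0$, whose prime factors all exceed $s_0+1$. We may assume that $n\ge l$. Let $s'\in\{s,s+1\}$ be odd and write $g=u_0v_0$ with two $s'$-cycles on a set of $s'$ points. Insert $l-s'$ new points between two consecutive entries of $u_0$ to obtain an $l$-cycle $u$. Then $v=u^{-1}g$ is obtained from $v_0$ by inserting the new points in reverse order, so it is also an $l$-cycle.

A nontrivial block system for $\la u,v\ra$ would consist of the orbits of $u^b$, where $b$ divides $l$ and both $b$ and $l/b$ exceed $s'$. Each block would contain a fixed point of $g$, and so be $g$-invariant. But the $s'$ old points are consecutive in $u$, so they would lie in different blocks, forcing $g=1$. Hence $\la u,v\ra$ is primitive. It contains a nontrivial element moving at most $s_0$ points, so it is $A_l$ by Jordan's theorem on minimal degrees \cite[\S3.3]{DM}.
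\medskip

\textbf{Case 2: $S$ is classical of large rank.} Let $H$ be one of $GL_n(q)$ or $GU_n(q)$ (type $A$), $SO_{2n+1}(q)$ with $q$ odd (type $B$), $Sp_{2n}(q)$ (type $C$), or the group of points of the connected group $SO^\epsilon_{2n}$ (type $D$). We choose it so that $S=H'/Z(H')$. Let $q=p^f$, let $V$ be the natural module, and lift $g$ to $H'$.

The maximal tori of $H$ correspond to partitions of $n$ with signed parts. A part $c^\nu$ gives a cyclic factor of order $q^c-\nu$, acting on a summand of $V$. In $GL_n$ all signs are $+$, in $GU_n$ the part $c$ has sign $(-1)^c$, and in type $D$ the product of the signs is $\epsilon$.

For an integer $a$ put $b=n-a$. Put $b'=b+1$ in types $A$ and $D$, and $b'=b+2$ in types $B$ and $C$. By the Chinese remainder theorem we can choose an odd $a=0.9n+O(1)$ with
\[ 3\mid a,\qquad 5\mid b,\qquad 7\mid a-2,\qquad 11\mid b'. \]
We use the following tori.
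\[
\begin{array}{c|c|c}
 & \bT_1 & \bT_2\\ \hline
A & (a,\ b) & (a-2,\ b',\ 1)\\
B,C & (a^-,\ b^-) & ((a-2)^+,\ b'^{\,-})\\
D & (a^-,\ b^{-\epsilon}) & ((a-2)^+,\ b'^{\,\epsilon},\ 1^+)
\end{array}
\]

Consider a part $c^\nu$ with $c>1$, and let $k\in\{3,5,7,11\}$ be the divisor of $c$ arranged above. The summand for this part carries a subgroup $SL_k(q^{c/k})$ if $\nu=+$, and $SU_k(q^{c/k})$ if $\nu=-$. This subgroup has a maximal torus of order $(q^c-\nu)/(q^{c/k}-\nu)$ inside our cyclic factor.

By Stewart's theorem \cite{St}, for every prime $p$ and every $m$ larger than an absolute constant there is a prime greater than $3m$ modulo which $p$ has order $m$. Let $\ell_c$ be such a prime for $m=fc$ if $\nu=+$, and for $m=2fc$ if $\nu=-$. All but a proportion $o(1)$ of the elements of the torus just described have order divisible by $\ell_c$ and, when $\nu=+$ and $c$ is even, not dividing $q^{c/2}+1$. Such elements have distinct eigenvalues on the summand. By Theorem \ref{cheb} they include values of $w_1$ and values of $w_2$.

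Choose such a value on each of these summands, and the identity on what remains of $V$. This gives $u\in H'_{w_1}\cap\bT_1$ and $v\in H'_{w_2}\cap\bT_2$. The primes $\ell_a$ and $\ell_{a-2}$ show that different summands have no common eigenvalue. So $u$ and $v$ are regular semisimple. The next two lemmas complete this case.

\begin{lem}\label{invariable}
Any $H$-conjugates of $u$ and $v$ generate $H'$.
\end{lem}

\textbf{Proof:} Denote the conjugates again by $u,v$, and let $Y=\la u,v\ra$. Suppose that $Y$ is reducible. Passing to the orthogonal complement or to the dual space, we find a nonzero invariant subspace of dimension at most $\frac12\dim V$. It meets the summand for $a$ trivially, as that summand is irreducible under $u$. So its dimension is at most $2b+1$, and it also meets the summand for $a-2$ trivially. Every summand for a part $c>1$ is irreducible or the sum of two irreducibles of equal dimension. Hence the dimension occurs in both of the following lists.
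\[
\begin{array}{c|l|l}
 & \text{for } u & \text{for } v\\ \hline
GL_n & b & 1,\ b+1,\ b+2\\
GU_n & b/2,\ b & 1,\ (b+1)/2,\ (b+3)/2,\ b+1,\ b+2\\
B & 1,\ 2b,\ 2b+1 & 1,\ 2b+4,\ 2b+5\\
C & 2b & 2b+4\\
D & b,\ 2b & 1,\ 2,\ b+1,\ b+2,\ b+3,\ 2b+2,\ 2b+3,\ 2b+4
\end{array}
\]
The only common entry is $1$ in type $B$. But there the fixed lines of $u$ and $v$ have orthogonal complements of types $+$ and $-$ respectively. So $Y$ is irreducible.

Put $e=a$ in type $A$ and $e=2a$ otherwise, and let $V$ be defined over $\F_Q$. Then $e>\frac12\dim V$, and $\ell_a>2e+1$ is a primitive prime divisor of $Q^e-1$ which divides $|Y|$. By \cite{GPPS}, in the form \cite[Theorem 2.2]{GM}, an irreducible group with these properties in dimension more than $9$ satisfies one of the following.
\begin{enumerate}
\item It normalizes the general linear group over a proper subfield.
\item It preserves an extension field structure of prime degree $z$ dividing $e$.
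\item It has a normal subgroup $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$.
\end{enumerate}
In the first case $|Y|$ would not be divisible by $\ell_a$. In the second, an element of order $\ell_{a-2}>z$ in $\la v\ra$ would be linear over the extension field. It has a homogeneous component of dimension $a-2$, since $a-2$ is odd. So $z$ would divide the coprime numbers $a-2$ and $2a$.

In the third case the normal subgroup is $H'$, except possibly when $H$ is linear, or symplectic with $q$ even. In the symplectic case $u$ and $v$ have no eigenvalue $1$. Each therefore preserves a unique quadratic form polarizing to the symplectic form. These forms have types $+$ and $-$, so $Y$ normalizes no $\Omega(V)$.

In the linear case $\ell_a$ does not divide the order of the normalizer of $Sp(V)$ or $\Omega(V)$, because $a$ is odd and greater than $n/2$. Finally let $c$ be the even one of $b,b'$. An element of order $\ell_c$ in $\la u\ra$ or $\la v\ra$ is irreducible on a $c$-dimensional subspace and trivial on a complement. This excludes $SU(V)$, because unitary groups of even dimension have no irreducible cyclic subgroups. $\square$

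\begin{lem}\label{cover}
Every noncentral $g\in H'$ lies in $u^Hv^H$.
\end{lem}

\textbf{Proof:} By the Frobenius formula we must show that $\sum_\chi\chi(u)\chi(v)\overline{\chi(g)}/\chi(1)\ne0$, the sum being over $\irr(H)$. Suppose that $\chi(u)\chi(v)\ne0$, and that $\chi$ lies in the Lusztig series of the semisimple element $s$ of the dual group $H^*$. By (L4), $s$ is conjugate in $H^*$ into each of the tori dual to $\bT_1$ and $\bT_2$.

Consider the $n$ eigenvalues of $s$ in type $A$, and its $n$ pairs of inverse eigenvalues in the other types. Those which belong to one part of a partition lie in a single orbit of the Frobenius map. Our two partitions have no common proper subsum, so there is only one orbit altogether. In type $A$ the part $1$ now shows that $s$ is scalar. In the other types these eigenvalues $t$ satisfy $t^{q^a+1}=t^{q^{a-2}-1}=1$, so $t=\pm1$. Thus $s$ is central, unless $H^*=SO_{2n+1}(q)$ with $q$ odd and $s$ has a $(-1)$-eigenspace of dimension $2n$. This is impossible, since the type of that eigenspace is the product of the signs, which differs for $\bT_1$ and $\bT_2$.

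So $\chi$ is a linear character times a unipotent character, and our sum is a positive multiple of
\begin{equation}\label{uni}
1+\sum_{\psi\ne1}\frac{\psi(u)\psi(v)\overline{\psi(g)}}{\psi(1)},
\end{equation}
where $\psi$ runs over unipotent characters. By (L4), $\psi(u)=\la\psi,R_{\bT_1}(1)\ra$. Hence $\sum\psi(u)^2=|N_H(\bT_1):\bT_1^F|=O(n^2)$, and similarly for $v$. We shall show that
\begin{equation}\label{big}
\psi\ne1\ \text{ and }\ \psi(u)\psi(v)\ne0\quad\Longrightarrow\quad\psi(1)\ge q^{n^2/300}.
\end{equation}
Granting this, we use the bound of Larsen and Tiep \cite[Theorem A]{LT}. It says that for an absolute constant $c_0>0$, every irreducible character $\chi$ of a quasisimple group $K$ of Lie type satisfies
\[ |\chi(g)|\le\chi(1)^{1-c_0\log|g^K|/\log|K|}. \]
Unipotent characters remain irreducible on $H'$, and $|g^{H'}|\ge q^{n/2}$ by (L1). So the characters in (\ref{big}) satisfy $|\psi(g)|/\psi(1)\le q^{-c_1n}$ for an absolute $c_1>0$. By Cauchy--Schwarz, (\ref{uni}) is $1+O(n^2q^{-c_1n})$, which is not zero.

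It remains to prove (\ref{big}). The label $\Lambda$ of $\psi$ consists of one row (type $A$) or two unordered rows (other types), each a finite set of nonnegative integers \cite[\S13.8]{Ca}. Let $z_1\le\cdots\le z_m$ be all the entries. Let $\Lambda_0$ be the label of rank zero with $m$ entries. Its entries are $z_i^0=i-1$ in type $A$ and $z_i^0=\lfloor(i-1)/2\rfloor$ otherwise. Its rows are initial segments of the nonnegative integers, of equal length in type $D$ and of lengths differing by one in types $B$ and $C$. The numbers $d_i=z_i-z_i^0$ are nonnegative and their sum is the rank $n$.

By the formulae in \cite[\S13.8]{Ca}, $\psi(1)$ is a polynomial in $q$. In type $A$ its degree is $\frac12(n^2-\sum d_i^2)$. In the other types its degree is $n^2+n$ (types $B$, $C$) or $n^2$ (type $D$), plus
\[ \sum_i\big((i-1)z_i-z_i(z_i+1)\big)-\sum_i\big((i-1)z_i^0-z_i^0(z_i^0+1)\big)\ \ge\ -n-\sum_id_i^2. \]
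The polynomial is a power of $q$ times $O(n\log n)$ cyclotomic polynomials, divided by $2^{O(n)}$. Each cyclotomic polynomial $\Phi$ satisfies $\Phi(q)\ge q^{\deg\Phi}/4$. So if all $d_i\le0.99n$, then $\psi(1)\ge q^{n^2/200-O(n\log n)}$, as required.

Suppose then that some $d_i>0.99n$. Since $d_{i+1}\ge d_i-1$, we have $i=m$. We show that $\psi=1$.

To \emph{remove} a part $c^\nu$ from a label means to replace an entry $z$ by $z-c\ge0$. The new entry is put in the same row if $\nu=+$ or the type is $A$, and in the other row otherwise, and it must not already occur in that row. The Murnaghan--Nakayama rule for unipotent characters (see \cite{LM} and \cite[\S4.6]{GeM}) says that if $\la\psi,R_\bT(1)\ra\ne0$, then the parts of $\bT$ can be removed from $\Lambda$ successively, in any prescribed order.

Remove $b$ and then $a$, or $b'$ and then $a-2$. The first step must move $z_m$, since otherwise $d_m$ would exceed the new rank. The moved entry is still the largest, and for the same reason the second step must move it again. Put $z=z_m-n$, and let $\Lambda^-$ be $\Lambda$ with $z_m$ deleted. From $\bT_1$ we see that $\Lambda^-$ is $\Lambda_0$ with one entry $z$ deleted.

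In types $A$ and $D$ we see from $\bT_2$ that $z+1$ is absent from some row of $\Lambda^-$. In types $B$ and $C$ the two products of signs differ, so $z$ is absent from both rows of $\Lambda^-$. In either case $z$ is the largest entry of $\Lambda_0$. So $\Lambda$ arises from $\Lambda_0$ by adding $n$ to its largest entry, and changing the row of that entry if $H$ has type $D$ with $\epsilon=-$. This is the label of the trivial character. $\square$
\medskip

\textbf{Case 3: $S$ has fixed rank and $q\to\infty$.} By \cite[Proposition 7]{La} the normal subsets $A=S_{w_1}$ and $B=S_{w_2}$ have density at least some $\delta>0$ independent of $q$. Let $\theta(A)$ denote the mean of $\theta$ on $A$, so that $\sum_\theta|\theta(A)|^2=|S|/|A|\le1/\delta$, and similarly for $B$. By the Frobenius formula and (L2), the number of $u\in A$ with $u^{-1}g\in B$ is
\[ \frac{|A||B|}{|S|}\sum_\theta\frac{\theta(A)\theta(B)\overline{\theta(g)}}{\theta(1)}=\frac{|A||B|}{|S|}\big(1+O(q^{-1/2}/\delta)\big)\ge\frac{\delta^2}{2}|S|. \]
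On the other hand, the maximal subgroups containing $g$ cover a proportion at most $\sum_M\fix(g)/|S:M|$ of $S$, where $M$ runs over the classes of maximal subgroups. By (L2) and (L3) this is $O(q^{-1/2}\log q)$. So for large $q$ one of these elements $u$ satisfies $\la u,g\ra=S$, and we take $v=u^{-1}g$. This completes the proof of Proposition \ref{gen}. $\square$

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, On free subgroups of semi-simple groups, \emph{Enseign. Math.} 29 (1983), 151--164.

\bibitem{Ca} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{DL} F. Dalla Volta, A. Lucchini, Generation of almost simple groups, \emph{J. Algebra} 178 (1995), 194--223.

\bibitem{DM} J. Dixon, B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{GMc} D. Garzoni, E. McKemmie, On the probability of generating invariably a finite simple group, \emph{J. Pure Appl. Algebra} 227 (2023), arXiv:2008.03812.

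\bibitem{GeM} M. Geck, G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.

\bibitem{Gl} D. Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} 174 (1995), 229--266.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GLT} R. Guralnick, M. Larsen, P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, \emph{Duke Math. J.} 161 (2012), 107--137.

\bibitem{GM} R. Guralnick, G. Malle, Products of conjugacy classes and fixed point spaces, \emph{J. Amer. Math. Soc.} 25 (2012), 77--121.

\bibitem{GPPS} R. Guralnick, T. Penttila, C. Praeger, J. Saxl, Linear groups with orders having certain large prime divisors, \emph{Proc. London Math. Soc.} 78 (1999), 167--214.

\bibitem{HKL} M. Herzog, G. Kaplan, A. Lev, Representation of permutations as products of two cycles, \emph{Discrete Math.} 285 (2004), 323--327.

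\bibitem{Jo} G. Jones, Primitive permutation groups containing a cycle, \emph{Bull. Aust. Math. Soc.} 89 (2014), 159--165.

\bibitem{KL} P. Kleidman, M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{LaS} V. Landazuri, G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{La} M. Larsen, Word maps have large image, \emph{Israel J. Math.} 139 (2004), 149--156.

\bibitem{LS1} M. Larsen, A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008), 645--687.

\bibitem{LS2} M. Larsen, A. Shalev, Word maps and Waring type problems, \emph{J. Amer. Math. Soc.} 22 (2009), 437--466.

\bibitem{LS3} M. Larsen, A. Shalev, Words, Hausdorff dimension and randomly free groups, \emph{Math. Ann.} 371 (2018), 1409--1427.

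\bibitem{LST} M. Larsen, A. Shalev, P. H. Tiep, The Waring problem for finite simple groups, \emph{Annals of Math.} 174 (2011), 1885--1950.

\bibitem{LT} M. Larsen, P. H. Tiep, Uniform character bounds for finite classical groups, \emph{Annals of Math.} 200 (2024), 1--70.

\bibitem{LiS} M. Liebeck, A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, \emph{J. Algebra} 276 (2004), 552--601.

\bibitem{LM} F. L\"ubeck, G. Malle, A Murnaghan--Nakayama rule for values of unipotent characters in classical groups, \emph{Represent. Theory} 20 (2016), 139--161.

\bibitem{MSW} G. Malle, J. Saxl, T. Weigel, Generation of classical groups, \emph{Geom. Dedicata} 49 (1994), 85--116.

\bibitem{Ni} N. Nikolov, Verbal width in anabelian groups, arXiv:1401.3552.

\bibitem{NS1} N. Nikolov, D. Segal, On finitely generated profinite groups, I: strong completeness and uniform bounds, \emph{Annals of Math.} 165 (2007), 171--238.

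\bibitem{NS2} N. Nikolov, D. Segal, Generators and commutators in finite groups; abstract quotients of compact groups, \emph{Invent. Math.} 190 (2012), 513--602.

\bibitem{Se} D. Segal, \emph{Words: notes on verbal width in groups}, Cambridge Univ. Press, 2009.

\bibitem{Se2} D. Segal, Remarks on profinite groups having few open subgroups, arXiv:1304.3893.

\bibitem{St} C. L. Stewart, On divisors of Lucas and Lehmer numbers, \emph{Acta Math.} 211 (2013), 291--314.

\bibitem{TZ} P. H. Tiep, A. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.

\end{thebibliography}
\end{document}
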